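\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcounter{segno}[section]
\renewcommand{\thesegno}{\thesection.\arabic{segno}}
\newcommand{\seg}{\par\medskip\refstepcounter{segno}\noindent\textbf{(\thesegno)\ }}
\newenvironment{stmt}[1]{\textbf{#1.\ }\itshape}{\par}
\numberwithin{equation}{segno}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\gf}{\mathfrak{g}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
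\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Ig}{Ig}

\begin{document}

\title{The period morphism and its fibres for abelian varieties with a polarization of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.}
The kernel of the polarization extends the mod $p$ period morphism of the Siegel moduli space to polarizations of every degree. We show that this morphism is smooth and surjective onto an explicit stack of finite group schemes, and that in dimension $g$ its fibre over $K$ is irreducible unless $\alpha_p^g$ is a subquotient of $K$. We also compute the generic Newton polygon of every fibre from $K$. There is no restriction on $p$.

\section*{Introduction}

Let $\A_{g,d}$ be the moduli stack over $\ZZ$ of abelian schemes of dimension $g$ with a polarization of degree $d^2$. Wedhorn \cite{We} proved that de Rham cohomology defines a faithfully flat morphism $\bar\zeta$ from $\A_{g,1}\otimes\FF_p$ to the stack of symplectic $F$-zips. We remove the hypothesis $d=1$ and describe the fibres.

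The literal extension is false: for $g\ge2$ and $p\mid d$, the $F$-zip with its degenerate form gives a morphism which is not flat \eqref{notflat}. But for principal $\lambda$ the $F$-zip is the Dieudonn\'e module of $\ker(p\lambda)$, and such kernels have a perfect pairing for every $\lambda$. So let $\K_d$ be the stack of pairs $(K,e)$, where $K$ is a finite locally free commutative group scheme of order $d^2$, and $e$ is a perfect pairing which is fppf locally the commutator of a central extension of $K$ by $\Gm$. For odd $d$ the last condition just says that $e$ is alternating. Our period morphism is
\[
\kappa\colon \A_{g,d}\longrightarrow \K_d,\qquad (A,\lambda)\mapsto(\ker\lambda,e^\lambda).
\]
Replacing $\lambda$ by a multiple, one sees that it includes all truncations $A[p^n]$ and all principal level structures prime to $p$.

We need two invariants of $K$ over an algebraically closed field $k$. Let $r(K)$ be the maximum of $\dim\Lie K$ and of the numbers $\frac12\dim_{\FF_\ell}K[\ell](k)$ for primes $\ell\ne\operatorname{char}k$. In characteristic $p$, let $N$ be the Dieudonn\'e module of the $p$-part of $K$. For integers $a,b\ge1$ put
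\[
w_{a,b}(K)=\max\sum_{i=0}^{a-1}\len(N_i/N_{i+b}),
\]
the maximum being taken over all chains $N_0\supset\dots\supset N_{a+b-1}$ of Dieudonn\'e submodules of $N$ with $FN_i\subset N_{i+a}$ for $i<b$ and $VN_i\subset N_{i+b}$ for $i<a$. Thus $w_{1,1}(K)$ is the largest $m$ such that $\alpha_p^m$ is a subquotient of $K$.

\medskip\noindent
\begin{stmt}{Theorem}
Let $g,d\ge1$.
\begin{enumerate}
\item[(1)] The morphism $\kappa$ is smooth of relative dimension $g(g+1)/2$, and its image is the open substack $\K_{g,d}$ defined by $r(K)\le g$. In particular $\A_{g,d}\to\K_{g,d}$ is faithfully flat.
\end{enumerate}
Let $k$ be algebraically closed of characteristic $p>0$, and let $Y$ be the fibre of $\kappa$ over $(K,e)\in\K_{g,d}(k)$.
\begin{enumerate}
\item[(2)] If $\alpha_p^g$ is not a subquotient of $K$, then $Y$ is irreducible. Otherwise all points of $Y$ are supersingular, and $Y$ is reducible once a sufficiently large level structure prime to $pd$ is added.
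\item[(3)] The Newton slopes $\nu_1,\dots,\nu_{2g}$ at a generic point of $Y$ are determined by
\[
\sum_{j=1}^{2g}\min\bigl(a(1-\nu_j),\,b\nu_j\bigr)=w_{a,b}(K)\qquad\text{for all }a,b\ge1 .
\]
\end{enumerate}
\end{stmt}

\medskip
The theorem of \cite{We} follows from (1) with $d=p^g$, see \eqref{principal}. For the analogues of the Ekedahl--Oort strata we obtain:

\medskip\noindent
\begin{stmt}{Corollary}
For $(K,e)\in\K_d(k)$, the locus in $\A_{g,d}\otimes k$ where $(\ker\lambda,e^\lambda)\cong(K,e)$ is nonempty if and only if $r(K)\le g$. It is then smooth of pure dimension $g(g+1)/2-\dim\Aut(K,e)$, and it is irreducible if $\alpha_p^g$ is not a subquotient of $K$. More generally, $\kappa^{-1}(Z)$ is irreducible for every irreducible locally closed $Z\subset\K_{g,d}\otimes k$ which contains such a point.
\end{stmt}

\medskip
Wedhorn's theorem was extended to Shimura varieties of PEL type in \cite{VW}. Smoothness was proved for Hodge type in \cite{Zh}, and smoothness and surjectivity at all truncation levels are now known in great generality \cite{IKY,MY}. These results assume hyperspecial level. Hoff \cite{Ho} proved smoothness for Siegel varieties of parahoric level, which covers polarizations whose kernel has $p$-part killed by $p$. The principle behind the smoothness in (1), that the singularities of $\A_{g,d}$ depend only on $(\ker\lambda,e^\lambda)$, goes back to Crick \cite{Cr}; see also de Jong \cite{dJ}. We claim no priority for it, and include a proof which also works for $p=2$.

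Our main results are (2) and (3), for which we know no earlier version with general $K$. For the $p$-torsion of principally polarized abelian varieties, irreducibility of the non-supersingular strata is due to Ekedahl and van der Geer \cite[11.5]{EvG}, and their generic Newton polygons were found, in a different form, by Harashita \cite{Ha}; see also \cite{Vi}. For $A[p^n]$ there are bounds on the level $n$ which determines the Newton polygon \cite{LNV}. The proof of (2) uses the theorem of Chai and Oort \cite{CO} on Igusa varieties. We do not determine the number of components of the supersingular fibres.

Section 1 contains the linear algebra, and Section 2 defines the moduli spaces. In Section 3 we parametrize the polarized Dieudonn\'e modules with given kernel and compute their generic Newton polygon; the tool is a Dieudonn\'e determinant. Part (1) is proved in Section 4, and the other assertions in Section 5.

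\smallskip
\noindent{\itshape Notation}. Outside \eqref{setup}--\eqref{smooth}, $k$ is algebraically closed of characteristic $p$. We put $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$ and valuation $\ord$. Dieudonn\'e modules are covariant.

\section{Preliminaries on symplectic modules}

\seg Let $\OO$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $E$. A \emph{symplectic module} is an $\OO$-module $N$ of finite length with a perfect alternating form $N\times N\to E/\OO$. A \emph{presentation} of $N$ is a free $\OO$-module $P$ of finite rank with a nondegenerate alternating form $\psi\colon P\times P\to E$ whose dual lattice $P^\vee$ lies in $P$, together with an isometry $P/P^\vee\cong N$.

We use this for $\OO=W$ and $\OO=\ZZ_\ell$, and also in the following \emph{graded case}: $\OO=W\oplus W\varpi$, with $\varpi^2=p$, is graded by $\ZZ/2$, modules and maps are graded, and forms have degree $1$.

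\seg\label{pres}\begin{stmt}{Lemma}
A symplectic module $N$ has a presentation of rank $2g$ if and only if $\dim N/\varpi N\le2g$. This presentation is unique up to isomorphism. It has a basis of mutually orthogonal pairs $x_i,y_i$ with $\psi(x_i,y_i)=\varpi^{-n_i}$ and $n_i\ge0$.
\end{stmt}

\begin{proof}
In the graded case all elements are chosen homogeneous. If $N\neq0$ has exponent $\varpi^n$, there are $x,y\in N$ which pair to $\varpi^{-n}$. They span an orthogonal summand $(\OO/\varpi^n)^2$. So $N$ is an orthogonal sum of $s$ such planes, with exponents $n_1\ge\dots\ge n_s>0$ and $2s=\dim N/\varpi N$. If $s\le g$, lifting these planes and adding $g-s$ unimodular ones gives a presentation.

Let $P$ be any presentation. Lift the generators of the first plane to $x_1,y_1\in P$. Then $\psi(x_1,y_1)=u\varpi^{-n_1}$ with a unit $u\equiv1\bmod\varpi^{n_1}$ of degree $0$. Replacing $x_1$ by $u^{-1}x_1$ does not change its image in $N$. As $\psi(P,P)\subset\varpi^{-n_1}\OO$, the two vectors span an orthogonal summand. Its complement is a presentation of the sum of the other planes. After $s$ steps we are left with a unimodular lattice, which is a sum of unimodular planes. In the graded case each of these has one basis vector in each degree. So $P$ is the presentation constructed above.
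\end{proof}

\seg\label{transv}Let $\OO=W$, let $P$ be a presentation and put $M=P^\vee$. Denote by $H$ the group of automorphisms of the presentation, that is, of isometries $h$ of $P$ with $(h-1)P\subset M$. For $v\in M$ and $c\in W$ it contains the transvection $\tau_{v,c}(z)=z+c\,\psi(v,z)v$.

\smallskip\noindent
\begin{stmt}{Lemma}
These transvections generate $H$.
\end{stmt}

\begin{proof}
Call $z,z'\in P$ adjacent if $v=z'-z$ lies in $M$ and $\psi(z',z)$ is a unit. Then $\tau_{v,c}$ with $c=\psi(z',z)^{-1}$ sends $z$ to $z'$ and fixes $v^\perp$.

Let $h\in H$, and let $x,y$ be a pair of the basis in \eqref{pres}, with $\psi(x,y)=p^{-n}$. Suppose that $x$ and $hx$ are not adjacent, so that $\psi(hx,x)\in pW$. The linear forms $\psi(\cdot,x)$ and $\psi(\cdot,hx)$ on $M/pM$ are nonzero, so both take unit values on some $u\in M$. Then $x+u$ is adjacent to $x$ and to $hx$. In either case we may therefore assume $hx=x$.

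Now $y$ and $hy$ are either adjacent, or both adjacent to $y+p^nx$. All differences involved are orthogonal to $x$, so we may also assume $hy=y$. We conclude by induction on the orthogonal complement of $x,y$.
\end{proof}

\section{The moduli spaces}

\seg\label{theta}A \emph{theta group} over a scheme is a central extension $1\to\Gm\to\G\to K\to1$, with $K$ finite locally free commutative, whose commutator pairing $e$ is perfect. Locally on the base, $\OO_K$ is free and $\G$ is given by a cocycle. Hence theta groups with $K$ of order $d^2$ form an algebraic stack of finite type over $\ZZ$.

Two theta groups with the same $(K,e)$ differ by a commutative extension of $K$ by $\Gm$, and such an extension splits fppf locally. So the stack of theta groups is a gerbe over $\K_d$, banded by the Cartier dual of $K$. By rigidification \cite[A.1]{AOV}, $\K_d$ is algebraic of finite type. Like every gerbe, this one is smooth over its base.

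A polarization $\lambda$ is \'etale locally of the form $\phi_\LL$, and $e^\lambda$ is the commutator of Mumford's theta group $\G(\LL)$ \cite[\S23]{Mu}. This defines $\kappa$.

\seg\label{mult}A polarization of a $p$-divisible group $X$ is an isogeny $\mu\colon X\to X^\vee$ with $\mu^\vee=-\mu$. Cartier duality gives a perfect skew-symmetric pairing $e^\mu$ on $\ker\mu$. If $\mu$ comes from a polarization $\lambda$, this is the $p$-part of $e^\lambda$, with the appropriate sign convention. Multiplication by $n$ maps $\ker(n\mu)$ onto $\ker\mu$, and
\begin{equation}\label{multeq}
e^\mu(nx,ny)=e^{n\mu}(x,y)^n .
\end{equation}
The same holds for abelian schemes \cite[\S23]{Mu}.

\seg\label{descent}\begin{stmt}{Lemma}
Let $K'\to K$ be a faithfully flat homomorphism of finite locally free commutative group schemes, and let $e$ be a pairing on $K$. If its pullback to $K'$ is the commutator of a central extension by $\Gm$, then so is $e$, fppf locally. In particular, $(\ker\mu,e^\mu)$ locally comes from a theta group for every polarized $p$-divisible group $(X,\mu)$.
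\end{stmt}

\begin{proof}
The preimage of $\ker(K'\to K)$ in the extension is central, so it splits fppf locally. Divide by the image of a splitting. For the last assertion, view $e^{2\mu}$ as a cocycle on $\ker(2\mu)$. Its commutator is $(e^{2\mu})^2$, which is the pullback of $e^\mu$ by \eqref{multeq}.
\end{proof}

\section{Dieudonn\'e modules with prescribed kernel}

\seg\label{dieu}Let $K$ be a finite commutative group scheme of $p$-power order over $k$, with Dieudonn\'e module $N$. Skew-symmetric pairings on $K$ correspond to skew-symmetric $W$-bilinear forms $N\times N\to L/W$ with $\langle Fx,y\rangle=\sigma\langle x,Vy\rangle$. We call $N$ a \emph{symplectic Dieudonn\'e module} if the form is perfect and alternating. In that case $\dim N/FN=\dim N/VN=\dim\Lie K$ by duality; call this number $r$.

A \emph{lift} of $N$ is a presentation $P$ of rank $2g$ with a structure of Dieudonn\'e module, such that $\psi(Fx,y)=\sigma\psi(x,Vy)$ and $P\to N$ commutes with $F$ and $V$. Then $M=P^\vee$ is the Dieudonn\'e module of a polarized $p$-divisible group $(X,\mu)$, and $P/M$ is that of $\ker\mu$. In this way lifts correspond to polarized $p$-divisible groups of height $2g$ with an isomorphism $(K,e)\cong(\ker\mu,e^\mu)$.

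\seg\label{orbit}\begin{stmt}{Proposition}
If $r\le g$, then $N$ has a lift $(P,F)$. For $h\in H$ the pair $(P,hF)$ is a lift, and every lift is isomorphic to one of these.
\end{stmt}

\begin{proof}
Let $\OO=W\oplus W\varpi$. We make $\tilde N=N\oplus N^\sigma$ a graded $\OO$-module by letting $\varpi$ act through the linearizations $N^\sigma\to N$ of $F$ and $N\to N^\sigma$ of $V$. Let $\psi$ be the orthogonal sum of the forms on $N$ and $N^\sigma$. Then $\varpi$ is self-adjoint for $\psi$, and
\[
\Psi(x,y)=\varpi\psi(x,y)+\psi(\varpi x,y)
\]
makes $\tilde N$ a graded symplectic $\OO$-module. We have $\dim\tilde N/\varpi\tilde N=2r$. So by \eqref{pres} there is a graded presentation $P_0\oplus P_1$ of rank $2g$.

With the coefficient of $\varpi$ in $\Psi$ as form, $P_0$ and $P_1$ are presentations over $W$ of $N$ and $N^\sigma$. Both have rank $2g$, because $\varpi$ is injective. By \eqref{pres} there is an isomorphism of presentations $P_1\cong P_0^\sigma$. The two components of $\varpi$ now define $F$ and $V$ on $P=P_0$, and this is a lift.

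Any other lift $(P',F')$ gives a graded presentation $P'\oplus P'^\sigma$ by the same formula. By uniqueness there are isomorphisms of presentations $f_0,f_1\colon P\to P'$ with $F'f_1=f_0F$. Then $f_1^{-1}F'f_1=hF$ with $h=f_1^{-1}f_0\in H$. Conversely, for $h\in H$ the operators $hF$ and $Vh^{-1}$ satisfy the conditions for a lift.
\end{proof}

\seg\label{family}From now on assume $r\le g$. \emph{Any finitely many lifts are fibres of one family over an irreducible base.} Indeed, write them as $(P,h_iF)$ and factor the $h_i$ into transvections \eqref{transv}. Let $\tau_{v_j,c_j}$, $1\le j\le q$, be the concatenated list of factors. Put
\[
R=k[t_1^{1/p^\infty},\dots,t_q^{1/p^\infty}],\qquad T=\Spec R,\qquad h=\prod_j\tau_{v_j,[t_j]c_j}.
\]
Then $M\otimes W(R)$ with Frobenius $h\circ(F\otimes\sigma)$ is a polarized Dieudonn\'e module over $R$, and $h$ acts trivially on $(P/M)\otimes W(R)$. Over a perfect ring, Dieudonn\'e modules classify $p$-divisible groups and finite locally free commutative $p$-group schemes (Gabber; see \cite[\S6]{La}). We obtain a polarized $p$-divisible group $(X,\mu)$ over $T$ with $(\ker\mu,e^\mu)\cong(K,e)_T$. The given lifts occur at points with all $t_j\in\{0,1\}$.

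The generic Newton polygon of such a family is attained on a dense open set, and it lies on or below all the others \cite[2.3]{Ka}. There are only finitely many Newton polygons of height $2g$. Hence there is a lift whose Newton polygon lies on or below that of every lift. We call such a lift \emph{generic}.

\seg\label{rigid}The next lemma is a case of the boundedness principle of \cite{Va}.

\smallskip\noindent
\begin{stmt}{Lemma}
For every lift $(X,\mu)$ there is an $n$ with the following property. If $(X',\mu')$ is a lift, and there is an isomorphism $\ker(p^n\mu)\cong\ker(p^n\mu')$ which respects the pairings and is the identity on $K$, then the two lifts are isomorphic.
\end{stmt}

\begin{proof}
Let $\gf=\mathfrak{sp}(\psi)\cap\End(P)$. By the Dieudonn\'e--Manin classification there is $c\ge0$ such that every element of $p^c\gf$ has the form $U-FUF^{-1}$ with $U\in\gf$. We may assume $p^cP\subset M$. Take $n=2c+3$.

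The lattice $p^{-n}P$ with the form $p^n\psi$ is a presentation of the module of $\ker(p^n\mu)$, and likewise for $P'$. By \eqref{pres} we may assume that $P'=P$ as presentations of $N$ and that $(F'-F)P\subset p^nM$. So $F'=hF$ for an isometry $h\equiv1\bmod p^m$, where $m=n-1$.

Choose $U\in p^{m-c}\gf$ with $U-FUF^{-1}=\log h$. Then $u=\exp U$ lies in $H$, and $u^{-1}hFu=h'F$ with
\[
h'=\exp(-U)\,h\,\exp(U-\log h)\equiv1\bmod p^{2(m-c)-1}.
\]
As $m\ge2c+2$, the exponent is at least $m+1$. On iterating, the product of the elements $u$ converges to the required isomorphism.
\end{proof}

\seg\label{green}Let $(P,F)$ be a lift and let $0<s<1$. Write $P[1/p]=\VV_-\oplus\VV_+$, where $\VV_-$ has slopes $<s$ and $\VV_+$ has slopes $\ge s$. Let $\pi_\pm$ be the projections.

\smallskip\noindent
\begin{stmt}{Lemma}
If the lift is generic, then $F^n\pi_+M\subset p^{\lceil sn\rceil}P$ for $n\ge0$, and $F^n\pi_-M\subset p^{\lceil sn\rceil}P$ for $n\le0$.
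\end{stmt}

\begin{proof}
Let $t<s$ be irrational and larger than the slopes of $\VV_-$. Let $D$ be the ring of series $\sum_{n\in\ZZ}c_nS^n$ with $c_n\in L$ and $\ord(c_n)-tn\to\infty$ for $|n|\to\infty$, where $Sc=\sigma(c)S$. It is complete for the valuation $\ord_t=\min_n(\ord(c_n)-tn)$. The minimum is attained for only one $n$, so $D$ is a skew field. Composing the Dieudonn\'e determinant with $\ord_t$ gives a homomorphism $\Delta\colon GL_{2g}(D)\to\mathbb R$.

Choose a basis of $P[1/p]$, write $F=\beta\sigma$, and put $\Phi=\beta S$. Then $\Phi^nx=F^n(x)S^n$ for $x\in L^{2g}$. A change of basis conjugates $\Phi$. For the cyclic isocrystal of rank $j$ with $F^jx=p^ix$, Gaussian elimination reduces $1-\Phi$ to $\operatorname{diag}(1,\dots,1,1-p^iS^j)$. Hence $1-\Phi$ is invertible, and in terms of the slopes of $F$,
\[
\Delta(1-\Phi)=\sum_j\min(0,\nu_j-t).
\]
The right side is the minimum of $y-tx$ over the points $(x,y)$ of the Newton polygon. So a generic lift minimizes it.

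For $v\in M$ let $\phi$ be the row vector $\psi(v,\cdot)$. The lift $\tau_{v,1}F$ has matrix $\Phi'=(1+v\phi)\Phi$, and $1-\Phi'=(1-v\phi\Theta)(1-\Phi)$ with
\[
\Theta=\Phi(1-\Phi)^{-1}=\sum_{n\ge1}\Phi^n\pi_+-\sum_{n\le0}\Phi^n\pi_- .
\]
Both series converge by the choice of $t$. The matrix $1-v\phi\Theta$ has the same determinant as the scalar $1-\phi\Theta v$. Minimality therefore gives $\ord_t(1-\phi\Theta v)\ge0$, and so $\ord_t(\phi\Theta v)\ge0$.

For $n\ne0$ put $G_n=F^n\pi_\pm$, where $\pm$ is the sign of $n$. The coefficient of $S^n$ in $\phi\Theta v$ is $\pm\psi(v,G_nv)$. Letting $t$ tend to $s$, we find
\[
\psi(v,G_nv)\in p^{\lceil sn\rceil}W\qquad\text{for all }v\in M .
\]
Apply this to $v+cv'$ with $v'\in M$ and $c\in W$. It follows that
\[
\sigma^n(c)\,\psi(v,G_nv')+c\,\psi(v',G_nv)\in p^{\lceil sn\rceil}W .
\]
Taking first $c=1$, and then a $c$ for which $\sigma^n(c)-c$ is a unit, we get $\psi(v,G_nv')\in p^{\lceil sn\rceil}W$. As $P=M^\vee$, this is the assertion for $n\ne0$. The case $n=-1$ gives $\pi_-M\subset FP\subset P$, and then also $\pi_+M\subset P$.
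\end{proof}

\seg\label{newton}\begin{stmt}{Proposition}
The slopes of any lift satisfy
\[
w_{a,b}(K)\le\sum_j\min\bigl(a(1-\nu_j),b\nu_j\bigr),
\]
and equality holds for a generic lift.
\end{stmt}

\begin{proof}
Put $m=a+b$ and $s=a/m$. Given a chain $(N_i)$ as in the definition of $w_{a,b}$, let $\Lambda_i\subset P$ be the preimage of $N_i$. Extend the notation to all $i\in\ZZ$ by $\Lambda_{i+m}=p\Lambda_i$. The conditions on the chain say that
\begin{equation}\label{chain}
F\Lambda_i\subset\Lambda_{i+a}\quad(0\le i<b),\qquad F\Lambda_i\supset\Lambda_{i+a}\quad(b\le i<m).
\end{equation}
In the second range, $F\Lambda_i/\Lambda_{i+a}$ has the length of $\Lambda_i/V\Lambda_{i-b}$, which is $g-\len(N_{i-b}/N_i)$. Therefore
\[
\delta:=\sum_{i=0}^{m-1}\len\frac{F\Lambda_i+\Lambda_{i+a}}{\Lambda_{i+a}}=ag-\sum_{i=0}^{a-1}\len(N_i/N_{i+b}).
\]
Put $\Lambda_i^-=\Lambda_i\cap\VV_-$, and write $[\ :\ ]$ for the relative length of two lattices. The $i$-th summand of $\delta$ is at least
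\[
[F\Lambda_i^-:\Lambda^-_{i+a}]=[\Lambda_i^-:\Lambda_{i+a}^-]-\sum_{\nu_j<s}\nu_j .
\]
Summing over $i$, and using $\sum_j(1-\nu_j)=g$, we obtain
\begin{equation}\label{mazur}
\delta\ge\sum_{\nu_j<s}(a-m\nu_j)=ag-\sum_j\min\bigl(a(1-\nu_j),b\nu_j\bigr).
\end{equation}
This proves the inequality.

Now let the lift be generic. For $i\in\ZZ$ define $\Lambda_i=\Lambda_i^+\oplus\Lambda_i^-$ by
\[
\Lambda_i^+=\sum_{n\ge0}p^{\lfloor(i-an)/m\rfloor}F^n\pi_+M,\qquad
\Lambda_i^-=\sum_{n\le0}p^{\lfloor(i-an)/m\rfloor}F^n\pi_-M .
\]
This sequence decreases, $\Lambda_{i+m}=p\Lambda_i$, and $M\subset\Lambda_{m-1}$. By \eqref{green} we have $\Lambda_0\subset P$. Shifting the index $n$ gives
\begin{equation}\label{shift}
\Lambda^+_{i+a}=F\Lambda_i^++p^{\lfloor(i+a)/m\rfloor}\pi_+M,\qquad
F\Lambda_i^-=\Lambda^-_{i+a}+p^{\lfloor i/m\rfloor}F\pi_-M .
\end{equation}
For $0\le i<b$ we have $F\pi_-M\subset\pi_-M\subset\Lambda^-_{i+a}$. For $b\le i<m$ we have $p\pi_+M=F\pi_+VM\subset F\Lambda_i^+$. So \eqref{chain} holds. It implies $F\Lambda_i\subset\Lambda_i$ and $V\Lambda_i\subset\Lambda_i$ for $0\le i<m$. Hence the $N_i=\Lambda_i/M$ form a chain as in the definition of $w_{a,b}$. Finally, $F\Lambda_i^+\subset\Lambda_{i+a}^+$ and $F\Lambda_i^-\supset\Lambda_{i+a}^-$ for all $i$ by \eqref{shift}. So \eqref{mazur} is an equality for this chain.
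\end{proof}

\section{Smoothness and image of the period morphism}

\seg\label{setup}Let $R$ be an Artin local ring with algebraically closed residue field $k$ of any characteristic. Let $I\subset R$ be an ideal of length one, which we identify with $k$, and put $R_0=R/I$. A bar denotes reduction to $k$.

Let $\Gamma$ be a theta group or a finite flat commutative group scheme over $R$. Let $X_0\to B_0$ be a torsor under $\Gamma\otimes R_0$, with $X_0$ and $B_0$ smooth and separated over $R_0$. A \emph{deformation} of it is a $\Gamma$-torsor $X\to B$ lifting it, with $B$ flat over $R$. Then $X$ is smooth over $R$. Let $\T_X$ be the sheaf on $\bar B$ of $\Gamma$-invariant vector fields on $\bar X$.

\emph{Deformations exist Zariski locally on $B_0$.} To see this, embed $\Gamma$ in some $GL_m$ by means of its regular representation (for a theta group, use the part of weight one). The quotient $GL_m/\Gamma$ is a smooth $R$-scheme \cite[VI$_{\rm A}$, 3.2]{SGA3}. Locally on $B_0$ the induced $GL_m$-torsor is trivial, so $X_0$ is the pullback of $GL_m\to GL_m/\Gamma$ along a morphism from an affine open subscheme. Both this subscheme and the morphism lift.

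\emph{Equivariant morphisms lift over affine bases.} Let $X\to B$ and $X'\to B'$ be deformations for $\Gamma$ and $\Gamma'$, with $B$ affine, and let $\Gamma\to\Gamma'$ be a homomorphism. Equivariant morphisms $X\to X'$ are the sections of the smooth morphism $(X\times X')/\Gamma\to B$. So every equivariant $f\colon X_0\to X_0'$ lifts, and its lifts form a torsor under $H^0(\bar X,\bar f^*T_{\bar X'})^\Gamma$.

The usual \v Cech construction now gives a class $o(X_0)\in H^2(\bar B,\T_X)$, which vanishes if and only if a global deformation exists. For an equivariant morphism $f$ it satisfies $df(o(X_0))=f^*o(X_0')$.

\seg\label{lift}\begin{stmt}{Proposition}
Let $\G$ be a theta group over $R$. Let $\LL_0$ be an ample line bundle on an abelian scheme $A_0$ over $R_0$, with an isomorphism of theta groups $\G\otimes R_0\cong\G(\LL_0)$. Then $A_0$, $\LL_0$ and this isomorphism lift to $R$.
\end{stmt}

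\begin{proof}
Put $K=\G/\Gm$, $B_0=A_0/(K\otimes R_0)$ and $\tf=\Lie\bar A$. Then $A_0$ is a torsor over $B_0$ under $K$, and the complement $X_0$ of the zero section of $\LL_0$ is a torsor over $B_0$ under $\G$. We have $\T_A=\OO_{\bar B}\otimes\tf$.

We first show that $o=o(A_0)$ vanishes, following Grothendieck's argument for abelian varieties \cite[2.2]{Oo}. Apply functoriality to the two projections and the addition $A_0\times A_0\to A_0$. This gives
\[
\mathrm{add}^*o=\mathrm{pr}_1^*o+\mathrm{pr}_2^*o\qquad\text{in }H^2(\bar B\times\bar B,\OO)\otimes\tf .
\]
Now $H^2(\bar B,\OO)=\bigwedge^2H^1(\bar B,\OO)$. The K\"unneth component of type $(1,1)$ of $\mathrm{add}^*$ is $x\wedge y\mapsto x\otimes y-y\otimes x$, which is injective. Hence $o=0$.

The projection $X_0\to A_0$ gives an exact sequence
\[
0\to\OO_{\bar B}\to\T_X\to\OO_{\bar B}\otimes\tf\to0 .
\]
A global section of $\T_X$ is an infinitesimal automorphism of $(\bar A,\bar\LL)$ commuting with $\bar\G$. It covers a translation, so it is a central point of $\bar\G$ with values in $k[\epsilon]$. Since the commutator is perfect, it is a scalar. Thus the boundary map $\partial\colon\tf\to H^1(\bar B,\OO)$ is injective, and it is bijective for reasons of dimension.

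The next boundary map $H^1(\bar B,\OO)\otimes\tf\to H^2(\bar B,\OO)$ sends $x\otimes v$ to $\pm x\wedge\partial v$, so it is surjective. Consequently $H^2(\bar B,\T_X)\to H^2(\bar B,\T_A)$ is injective. It sends $o(X_0)$ to $o=0$. So there is a deformation $X\to B$.

The scheme $A=X/\Gm$ is a proper smooth lift of $A_0$, and $X$ defines a line bundle $\LL$ on it. After lifting the zero section, $A$ is an abelian scheme \cite[6.15]{GIT}. The group $K$ acts on $A$. For the universal point $x$ of $K$, the endomorphism $z\mapsto x\cdot z-x\cdot0-z$ vanishes modulo $I$, so it vanishes by rigidity. Thus $K$ acts by translations, and we get a homomorphism $\G\to\G(\LL)$. It is an isomorphism modulo $I$ and $\G$ is flat, so it is an isomorphism.
\end{proof}

\seg\label{smooth}We deduce that \emph{$\kappa$ is smooth}. Let $(K,e)\in\K_d(R)$, and let $(A_0,\lambda_0)$ be a point over $R_0$ lying above its reduction. Write $\lambda_0=\phi_{\LL_0}$. By the smoothness of the gerbe in \eqref{theta}, $\G(\LL_0)$ lifts to a theta group over $R$ with underlying pair $(K,e)$. Now \eqref{lift} gives the required lift $(A,\phi_\LL)$.

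Every polarized abelian variety lifts to characteristic zero \cite{NO}. There $\K_d$ has dimension $0$ and $\A_{g,d}$ has dimension $g(g+1)/2$. The relative dimension of $\kappa$ is locally constant, so it equals $g(g+1)/2$.

\seg\label{isog}We recall two standard facts. First, every symmetric Newton polygon is that of a principally polarized abelian variety over $\bar\FF_p$ \cite{Ta}. Second, polarized isocrystals over $k$ with the same Newton polygon are isomorphic. Indeed, the form is hyperbolic away from slope $1/2$. In slope $1/2$ it is a hermitian form over the quaternion division algebra over $\QQ_p$, and such forms are classified by their rank.

\seg\label{realize}\begin{stmt}{Lemma}
Let $K$ be a finite commutative group scheme over $k$ with a perfect pairing $e$ and $r(K)\le g$. Assume that $e$ is alternating on the part prime to $p$, and that the Dieudonn\'e module $N$ of the $p$-part is symplectic. Then $N$ has lifts, and each lift comes from a polarized abelian variety of dimension $g$ with kernel $(K,e)$.
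\end{stmt}

\begin{proof}
Lifts exist by \eqref{orbit}; let $P$ be one. For $\ell\ne p$ trivialize $\ZZ_\ell(1)$, and choose a presentation $P_\ell$ of $K[\ell^\infty](k)$ of rank $2g$ by \eqref{pres}. Let $B$ be a principally polarized abelian variety with the Newton polygon of $P$. Choose an isomorphism of its polarized isocrystal with $P[1/p]$, and isometries $V_\ell B\cong P_\ell[1/\ell]$ which match $T_\ell B$ with $P_\ell$ for almost all $\ell$. The lattices $P^\vee$ and $P_\ell^\vee$ define an abelian variety isogenous to $B$. The induced quasi-polarization is integral at every prime, so it is a polarization. Its kernel is $(K,e)$.
\end{proof}

\seg\label{two}\begin{stmt}{Lemma}
If $(K,e)\in\K_d(k)$, then the form on $N$ is alternating.
\end{stmt}

\begin{proof}
The form is skew-symmetric, so we may assume that $p=2$ and that $K$ has $2$-power order. The function $x\mapsto\langle x,x\rangle$ is additive, takes values in $\frac12W/W$, and vanishes on $FN+VN$. So it equals $\frac12f(x)^2$ for a linear map $f\colon N/(FN+VN)\to k$.

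Suppose that $f\ne0$. Then $f$ defines an epimorphism $K\to\alpha_2$. The element $c$ with $\langle x,c\rangle=\frac12f(x)$ is killed by $F$ and $V$, so it spans a subgroup $\alpha_2\subset K$. Every central extension of a group scheme of prime order by $\Gm$ is commutative \cite[\S23, Lemma 1]{Mu}. Hence $\langle c,c\rangle=0$, that is, $f(c)=0$. The form
\[
\langle x,y\rangle+\tfrac12f(x)f(y)=\langle x,y+f(y)c\rangle
\]
is therefore perfect and alternating. By \eqref{realize}, applied with large $g$, it corresponds to the commutator $e'$ of a theta group. Then $e'/e$ is the commutator of the Baer difference, and it is the pullback of a nontrivial pairing on the quotient $\alpha_2$. By \eqref{descent} we get a noncommutative central extension of $\alpha_2$ by $\Gm$, a contradiction.
\end{proof}

\seg{\it Proof of part {\rm(1)} of the theorem}. By \eqref{smooth}, $\kappa$ is smooth of the stated relative dimension, and so its image is open. A subgroup scheme of an abelian variety of dimension $g$ satisfies $r(K)\le g$. Conversely, let $r(K)\le g$. In characteristic $p$, the pair $(K,e)$ lies in the image by \eqref{two} and \eqref{realize}. In characteristic zero it is the kernel of a product polarization on a product of $g$ elliptic curves. \qed

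\section{The fibres of the period morphism}

\seg\label{igusa}Let $(A,\lambda)$ be a polarized abelian variety over $k$. Let $\Ig(A,\lambda)$ classify polarized abelian schemes $(A',\lambda')$ over $k$-schemes, together with isomorphisms $A[\ell^\infty]\cong A'[\ell^\infty]$ respecting the polarizations, for all primes $\ell$ including $p$. We use the following result.

\smallskip\noindent
\begin{stmt}{Theorem (Chai--Oort)}
If $k=\bar\FF_p$, $\lambda$ is principal and $A$ is not supersingular, then $\Ig(A,\lambda)$ is a connected scheme.
\end{stmt}

\smallskip
This combines the irreducibility of leaves, at all levels prime to $p$, with the maximality of their $p$-adic monodromy \cite{CO}. In the language of Igusa schemes it is the case $GSp_{2g}$ of \cite[Theorem A]{KS}.

\emph{The same holds for every algebraically closed $k$ and every $\lambda$.} Indeed, by \eqref{isog} there is a principally polarized $(B,\lambda_B)$ over $\bar\FF_p$ with quasi-isogenies $B_k[\ell^\infty]\to A[\ell^\infty]$ respecting the polarizations, almost all of them isomorphisms. Modifying abelian schemes along these quasi-isogenies identifies $\Ig(B,\lambda_B)\otimes k$ with $\Ig(A,\lambda)$.

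\seg\label{proof3}{\it Proof of part {\rm(3)}}, granting (2). A point of $Y$ is a triple $(A,\lambda,\iota)$ with $\iota\colon(K,e)\cong(\ker\lambda,e^\lambda)$. It defines a lift of $N$, and by \eqref{realize} every lift arises in this way. So the lowest Newton polygon on $Y$ is given by \eqref{newton}. By (2), $Y$ is irreducible or supersingular. In both cases this is the polygon at every generic point. The formula gives $\sum_j\max(0,s-\nu_j)$ for all rational $s\in(0,1)$, as in \eqref{mazur}, and this determines the slopes. \qed

\seg\label{proof2}{\it Proof of part {\rm(2)}}. We have $\sum_j\min(\nu_j,1-\nu_j)\le g$, with equality exactly for the supersingular polygon. So \eqref{newton} with $a=b=1$ shows that all lifts are supersingular if and only if $\alpha_p^g$ is a subquotient of $K$.

Suppose this is the case. At a geometric generic point of $Y$, the abelian variety is then isogenous to one defined over $k$. So its monodromy on $\prod_{\ell\nmid pd}T_\ell$ is finite. The $Sp_{2g}(\ZZ/m)$-torsor of symplectic level $m$ structures over $Y$ is therefore disconnected for all large $m$ prime to $pd$.

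Now suppose that some lift is not supersingular. As $Y$ is smooth, it suffices to show that any two connected components $Y^0,Y^1$ coincide. Choose $y_i\in Y^i(k)$. By \eqref{family} there is a family $(X,\mu)$ over an irreducible scheme $T$ which has the lifts defined by $y_0,y_1$ as fibres at points $t_0,t_1$, and which also has a non-supersingular fibre. Let $\eta\colon\Spec\Omega\to T$ be a geometric generic point. Then $X_\eta$ is not supersingular. Choose $n$ as in \eqref{rigid} for the lift $X_\eta$ of $N\otimes W(\Omega)$.

Let $K^p$ be the part of $K$ prime to $p$, and put
\[
K'=\ker(p^n\mu)\times K^p_T,\qquad e'=e^{p^n\mu}\times e^{p^n}.
\]
By \eqref{descent} this is a $T$-valued point of $\K_{d'}$, where $d'=p^{ng}d$. Put $Y'=\A_{g,d'}\times_{\K_{d'}}T$. By part (1), $Y'\to T$ is smooth, and hence open.

Let $(A,\lambda',\iota')$ be a point of $Y'$ with values in a $T$-scheme. Then $\iota'$ embeds $X[p^n]$ in $A[p^n]$, and the two have the same order. So $A[p^n]\subset\ker\lambda'$, and $\lambda'=p^n\lambda$ for a unique polarization $\lambda$. Moreover $\iota'$ maps $K=p^nK'$ onto $\ker\lambda$, and by \eqref{multeq} this restriction respects the pairings. We thus obtain a morphism $Y'\to Y$. By construction, $y_i$ is the image of a point above $t_i$.

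The preimage of $Y^i$ in $Y'$ is therefore open and nonempty. Its image in $T$ is open, so it contains the generic point. We get points $z_i=(A_i,\lambda_i,\iota_i)\in Y^i(\Omega)$ coming from the fibre of $Y'$ over $\eta$. By the choice of $n$, the lifts defined by $z_0$ and $z_1$ are both isomorphic to $X_\eta$. Hence there is an isomorphism $A_0[p^\infty]\cong A_1[p^\infty]$ compatible with the $\lambda_i$ and the $\iota_i$. For $\ell\neq p$ there is such an isomorphism of $\ell$-divisible groups by the uniqueness in \eqref{pres}.

Transporting $\iota_0$ defines a morphism $\Ig(A_0,\lambda_0)\to Y$, and we have just seen that $z_0$ and $z_1$ lie in its image. Since $A_0$ is not supersingular, the source is connected by \eqref{igusa}. So $Y^0=Y^1$. \qed

\seg{\it Proof of the corollary}. The locus in question is the preimage of the residual gerbe at $(K,e)$. This gerbe is locally closed, and smooth of dimension $-\dim\Aut(K,e)$. So the first assertions follow from (1).

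The points of $\K_{g,d}\otimes k$ without a subquotient $\alpha_p^g$ form the image of the non-supersingular locus, by \eqref{proof2}. This set is open, so it contains the generic point of $Z$. Thus $\kappa^{-1}(Z)\to Z$ is open with irreducible generic fibre, and $\kappa^{-1}(Z)$ is irreducible. \qed

\seg\label{principal}Take $d=p^{ng}$, and restrict $\kappa$ to the substack of truncated Barsotti--Tate groups of level $n$ and height $2g$. Dividing the polarization by $p^n$ identifies the restriction with $(A,\lambda)\mapsto A[p^n]$ on $\A_{g,1}$. So the theorem applies to all truncations in the principally polarized case. For instance, $A[p^n]$ with its pairing forces $A$ to be supersingular exactly when it has a subquotient $\alpha_p^g$.

For $n=1$, the $k$-points of this substack are equivalent to symplectic $F$-zips of type $(g,g)$, by Dieudonn\'e theory, \eqref{realize} and \eqref{two}. The Dieudonn\'e functor maps the fibres of $\kappa$ to those of $\bar\zeta$, bijectively on $k$-points. Hence $\bar\zeta$ is surjective, and all its fibres have dimension $g(g+1)/2$. Its source and target are smooth, of dimensions $g(g+1)/2$ and $0$. So $\bar\zeta$ is faithfully flat, which is the theorem of \cite{We}.

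\seg\label{notflat}Finally we show that the change of target was necessary. A polarization gives an alternating tensor $\beta\in\bigwedge^2H^1_{\rm DR}(A)$, which is a morphism from the dual $F$-zip to the $F$-zip of $A$. Let $\zeta$ be the resulting morphism from $\A_{g,d}\otimes\FF_p$ to the stack of $F$-zips with such a tensor.

\smallskip\noindent
\begin{stmt}{Proposition}
If $g\ge2$ and $p\mid d$, then $\zeta$ is not flat.
\end{stmt}

\begin{proof}
The source has pure dimension $g(g+1)/2$, and its ordinary locus is dense \cite{NO}. An ordinary $F$-zip has an automorphism group of dimension $0$, so the fibres have dimension at most $g(g+1)/2$ at ordinary points. If $\zeta$ were flat, this bound would hold everywhere.

By part (1) there is a polarized abelian surface with kernel $\alpha_p^2$; it is superspecial. Take its product with $g-2$ supersingular elliptic curves, and pull back along an isogeny of degree $d/p$ with superspecial source. We get a superspecial point $(A,\lambda)$ of $\A_{g,d}$ with $\rho=\dim\Lie\ker\lambda\ge2$.

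On $M=H^1_{\rm DR}(A)$ the Hodge and the conjugate filtration are given by the same subspace $C$. So $1+u$ is an automorphism of the $F$-zip for every linear map $u\colon M/C\to C$. The tensor $\beta$ lies in $C\wedge M$, and its class $\bar\beta\in C\otimes M/C$ has rank $g-\rho$. The automorphism $1+u$ changes $\beta$ by the image of $(1\otimes u)\bar\beta$ in $\bigwedge^2C$. As a function of $u$, this is linear of rank $\binom g2-\binom\rho2$. Hence the automorphism group of $\zeta(A,\lambda)$ has dimension at least
\[
g^2-\binom g2+\binom\rho2>\frac{g(g+1)}2 .
\]
Since $\Aut(A,\lambda)$ is finite, this group maps quasi-finitely to the fibre of $\zeta$, which is a contradiction.
\end{proof}

\end{document}
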